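\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\cb}{{\overline{b}}}
\newcommand{\wt}{\widetilde}
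\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\Td}{\mathrm{Td}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[Integral Hermitian invariants]{Integral Hermitian invariants and\\ bounded curvature integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hermitian metric $\omega$ on a compact complex manifold can be deformed to $\omega+\ddb\phi$ whether or not it is K\"ahler. We determine, modulo divergences, all local invariants whose integral is unchanged by these deformations. The answer is an explicit list of products of $\omega$, $\ddb\omega$ and Chern forms. The hypothesis is needed for only one class on one manifold, and the integrand may be any invariant smooth function of finitely many derivatives of the metric. If the integrand is polynomial and the integral is merely bounded, then the only further terms are $\omega^{n-2k}\wedge(\ddb\omega)^k$. This extends the decomposition theorem of Alexakis and Hirachi for K\"ahler metrics. We also treat balanced and Gauduchon classes and invariants coupled to a vector bundle.
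\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main theorem}
The volume and the total scalar curvature of a compact K\"ahler manifold stay fixed when $\ddb\phi$ is added to the K\"ahler form. The same deformations make sense for every Hermitian metric, and they are the ones that occur in the complex Monge--Amp\`ere equation. For a compact Hermitian manifold $(X,\omega_0)$ of dimension $n$, we call
\[
\cC=\{\omega=\omega_0+\ddb\phi>0:\ \phi\in C^\infty(X,\bR)\}
\]
the \emph{class} of $\omega_0$. Without the K\"ahler condition, the volume already raises two separate questions.

\smallskip\noindent
(1) It is constant on $\cC$ if and only if $\pa\pb\omega_0=0$ and $\pa\omega_0\wedge\pb\omega_0=0$. Sufficiency was observed by Guan and Li \cite{GL}, and necessity was proved by Chiose \cite{Ch}.

\smallskip\noindent
(2) It is bounded on $\cC$ for all surfaces and for all manifolds bimeromorphic to K\"ahler ones; see Guedj and Lu \cite{GuLu}. Xia and Zhang \cite{XZ} have shown that it can be unbounded.

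\smallskip
For K\"ahler metrics, Alexakis and Hirachi \cite{AH} studied general curvature integrals. Let $P$ be a polynomial local invariant of geometric weight $w$, that is, $P(c\,\omega)=c^{-w}P(\omega)$. They proved that if the integral of $P$ depends only on the K\"ahler class on all compact K\"ahler manifolds of some dimension $n\ge w-1$, then $P$ is a Chern polynomial plus a divergence. We take up the question that contains their setting together with (1) and (2).

\begin{problem}
Let $P$ be a scalar local invariant of Hermitian metrics, and let $\cC$ be one class on one compact complex manifold. Determine $P$ on $\cC$, up to a divergence, given that
\begin{equation}\label{integral}
\int_X P(\omega)\,dV_\omega
\end{equation}
is constant, or only bounded, as $\omega$ ranges over $\cC$.
\end{problem}

Write $\omega=\ii\,g_{a\cb}\,dz^a\wedge d\bar z^b$. A \emph{natural form} is a rule that assigns a complex differential form to each Hermitian manifold of dimension $n$, with coefficients given in every holomorphic chart by the same functions of $g_{a\cb}$ and finitely many of its derivatives. It is of \emph{polynomial type} if these functions are polynomials in their arguments and $(\det g)^{-1}$, and of \emph{smooth type} if they are $C^\infty$. A \emph{local Hermitian invariant} is a natural $0$-form. Complete contractions of the torsion and curvature of the Chern connection and their covariant derivatives are of polynomial type. By Hodge duality, $P$ is the divergence of a natural one-form exactly when $P\,dV=dT$ for a natural $(2n-1)$-form $T$.

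The forms
\[
\tau=\ddb\omega,\qquad \eta=\ii\,\pa\omega\wedge\pb\omega
\]
are the same for all $\omega\in\cC$. Let $\ch_j=\frac1{j!}\tr\big(\frac{\ii}{2\pi}R\big)^j$, where $R$ is the curvature of the Chern connection of $\omega$. For a partition $I=(i_1,\dots,i_l)$ put $|I|=\sum i_j$ and $\ch_I=\ch_{i_1}\wedge\dots\wedge\ch_{i_l}$, with $\ch_\emptyset=1$. Consider the monomials
\begin{equation}\label{monomial}
\omega^a\wedge\tau^k\wedge\ch_I,\qquad a+2k+|I|=n,\qquad a\ge1\ \text{ or }\ k=0.
\end{equation}
Put $b=a$ if $I\neq\emptyset$ and $b=a-1$ if $I=\emptyset$. We call \eqref{monomial} \emph{characteristic} for $\cC$ if
\begin{equation}\label{characteristic}
b\,\tau^{k+1}=0\quad\text{and}\quad b(b-1)\,\eta\wedge\tau^k=0\quad\text{on }X.
\end{equation}

\begin{maintheorem}
Let $\cC$ be the class of a Hermitian metric on a compact complex manifold of dimension $n$, and let $P$ be a local Hermitian invariant.

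\smallskip\noindent
{\rm(a)} Let $P$ be of polynomial or of smooth type. The integral \eqref{integral} is constant on $\cC$ if and only if
\begin{equation}\label{mainA}
P(\omega)\,dV_\omega=\Phi(\omega)+dT(\omega)\qquad\text{for all }\omega\in\cC,
\end{equation}
where $\Phi$ is a linear combination of characteristic monomials and $T$ is a natural form of the same type as $P$. Modulo the forms $dT$, these integrands have a basis consisting of the characteristic monomials for which either $k=0$, or neither $\tau^k$ nor $\eta\wedge\tau^{k-1}$ vanishes identically.

\smallskip\noindent
{\rm(b)} Let $P$ be of polynomial type. If \eqref{integral} is bounded on $\cC$, then
\begin{equation}\label{mainB}
P(\omega)\,dV_\omega=\Phi(\omega)+\sum_{0\le 2k<n}c_k\,\omega^{n-2k}\wedge\tau^k+dT(\omega)\qquad\text{for all }\omega\in\cC,
\end{equation}
with $\Phi$ and $T$ as in {\rm(a)} and constants $c_k$. The converse holds whenever the volume is bounded on $\cC$.
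\end{maintheorem}

No homogeneity and no bound on the weight are assumed. Part (a) also holds for any family of classes on manifolds of dimension $n$, with one $\Phi$ and one $T$ for the whole family. A form is then regarded as zero if it vanishes on every member. Three cases give the following bases.
\begin{itemize}
\item K\"ahler classes, and more generally those with $\tau=\eta=0$: all the forms $\omega^{n-|I|}\wedge\ch_I$. By (b), a bounded integral of polynomial type on such a class is constant.
\item All pluriclosed classes ($\tau=0$), for $n\ge3$: the forms $\ch_I$ with $|I|=n$ and $\omega\wedge\ch_I$ with $|I|=n-1$.
\item All Hermitian classes: the forms $\ch_I$ with $|I|=n$ and, when $n$ is odd, the single further form $\omega\wedge\tau^{(n-1)/2}$.
\end{itemize}
For the last two lists, note that on a torus one can prescribe $\pa\omega$ at a point among pluriclosed metrics, and both $\pa\omega$ and $\tau$ at a point among all metrics.

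Some regularity is needed in each part. On a two-dimensional complex torus with $\tau\not\equiv0$, the continuous invariant $|\tau|$ has a constant positive integral, while all characteristic monomials integrate to zero. So (a) fails for continuous integrands. If $S$ is the scalar curvature, then $\int e^{-S^2}dV$ is bounded and nonconstant on a K\"ahler class of a torus. So (b) fails for smooth type, and $\int S^2dV$ shows that a one-sided bound is not enough. When the volume is unbounded, we do not decide which constants $c_k$ in \eqref{mainB} give a bounded integral.

\subsection{Other classes, vector bundles and the Bergman kernel}
Part (a) is a case of Theorem \ref{general} below. That theorem also covers the deformations of $\omega^{n-1}$ used for balanced and Gauduchon metrics.

\begin{corollary}\label{balanced}
Let $n\ge3$. Then \eqref{integral} is constant on the set of metrics with $\omega^{n-1}=\omega_0^{n-1}+\ddb\psi$ if and only if, on this set,
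\[
P\,dV=\sum_{|I|=n}c_I\,\ch_I+c\,\ch_1\wedge\omega^{n-1}+dT,
\]
where $T$ is natural, $c_I$ and $c$ are constants, and $c=0$ unless $\pa\pb\omega_0^{n-1}=0$.
\end{corollary}

Theorem \ref{general} further allows $P$ to involve fixed differential forms and a Hermitian holomorphic vector bundle $E$. In the Appendix we use this to write the traced coefficients of the Bergman kernel expansion for $\cL^m\otimes E$ as Riemann--Roch integrands plus divergences. For trivial $E$ this was done in \cite{AH}.

\subsection{A comparison to earlier work}
The model for these results is Gilkey's theorem \cite{Gi} on Riemannian integrals that do not depend on the metric; see also Anderson \cite{An1}. Timashev \cite{Ti} treated closed natural forms of K\"ahler metrics whose cohomology class is stable under deformations of the metric, and Tamarkin \cite{Ta} treated symplectic connections.

The closest result is the theorem of \cite{AH} quoted above, which is recovered in Remark \ref{recover}. Its proof perturbs the flat metric. This is possible because all K\"ahler classes are locally alike. A Hermitian class remembers the three-form $d\omega$, and it has no flat local model at points where $d\omega\ne0$. In this respect our problem resembles the conformal one solved by Alexakis \cite{Al}, where the class also has local invariants. It is the reason why the answer depends on $\cC$.

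We use several classical tools. They are the variational bicomplex, with its exactness made invariant by a connection \cite{An2}; the index count of Gelfand and Fuks \cite{GF,Fu}; and Bott's vanishing argument and truncated complexes \cite{Bo}. Related index counts classify natural operations on forms \cite{NNT}, and descent from null Lagrangians to Lie algebra cohomology is standard in BRST theory \cite{BBH}. Rapidly oscillating test functions are borrowed from the calculus of variations. What we add is the map \eqref{deff}, which replaces the flat model, and a form of the argument that tolerates errors, which gives (b).

\subsection{An outline of the proof}
If the integral is constant, the integrand extends to a closed form on the space of jets of potentials. Given a holomorphic chart centered at a point, we choose the quadratic potential that makes the metric Euclidean at that one point. This pulls the closed form back to the bundle of charts, and the inverse of the metric disappears. What remains involves only covariant tensors and the canonical one-forms of that bundle. Invariant theory for $GL(n,\bC)$ then leaves nothing but wedge products and Chern forms.

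If the integral is only bounded, the first variation is small after we magnify a neighborhood of a point. The same argument gives a decomposition up to an error that depends only on the value of the metric. Letting the metric degenerate shows that this error has no poles, and so it is again a combination of wedge products.

In \S\ref{formulation} we reduce part (a) to Proposition \ref{mainprop}, whose two halves are proved in \S\ref{existence} and \S\ref{uniqueness}. Part (b) is proved in \S\ref{bounded}.

\section{The general setting and the main proposition}\label{formulation}

\subsection{Classes, backgrounds and natural forms}
Fix $n$, and let $p=1$ or $p=n-1\ge1$. Put $\Omega=\omega^p$. At each point, $\omega\mapsto\Omega$ is a diffeomorphism onto an open convex cone of real $(p,p)$-forms, whose elements we call positive. The differential of its inverse is polynomial in $g$ and $(\det g)^{-1}$. For $p=n-1$, both facts follow because $\Omega$ is represented by the matrix $(\det g)g^{-1}$.

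A \emph{potential} is a real $(p-1,p-1)$-form $\psi$. We define the metric $\omega_\psi$ by
\[
\omega_\psi^p=\Omega+\ddb\psi
\]
wherever the right-hand side is positive. The \emph{class} of $\omega$ on a compact manifold is the set of all globally defined $\omega_\psi$.

We allow a \emph{background}, which may be empty and is never varied. It consists of a Hermitian holomorphic vector bundle $E$ of given rank and a finite list of forms $\nu_j$ of given bidegrees other than $(0,0)$, closed under conjugation. The \emph{jet variables} in a chart are:
\begin{itemize}
\item the components of $\Omega$ and $\nu_j$ and their partial derivatives of all orders;
\item the traces of nonempty products of the endomorphisms $D\cdots D\,R^E_{a\cb}$, where $R^E$ is the curvature of $E$ and each $D$ is the covariant derivative on $\operatorname{End}E$ along some $\pa/\pa z^c$ or $\pa/\pa\bar z^c$.
\end{itemize}
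The span of the jet variables is closed under partial differentiation, and they transform linearly under a change of chart. Under linear changes they are components of covariant tensors of positive rank.

Natural forms are now defined with coefficients depending on finitely many jet variables. Polynomial type means polynomial in these, $g$ and $(\det g)^{-1}$. Smooth type means smooth on the whole set where $\Omega$ is positive.

\begin{remark}\label{weyl}
Polynomial type can be checked in charts that are orthonormal at the given point. Indeed, a polynomial formula valid in such charts may be averaged over $U(n)$. It then becomes a combination of contractions with $\delta_{a\cb}$, by Weyl's theorem \cite{We}. Contracting with $g$ and $g^{-1}$ instead gives a formula valid in all charts.
\end{remark}

Every local deformation occurs within the class.

\begin{lemma}\label{realize}
Let $\psi$ be a potential near $x\in X$ with $\Omega+\ddb\psi$ positive at $x$. Then some metric in the class of $\omega$ agrees with $\omega_\psi$ near $x$.
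\end{lemma}

\begin{proof}
Take a chart centered at $x$. Dropping the affine part of $\psi$, we may assume $\psi=O(|z|^2)$. If $\chi$ is a cut-off function equal to $1$ near $0$, then $\pa\pb(\chi(z/r)\psi)$ is bounded uniformly for small $r$. On a small ball, the forms $\Omega+t\ddb\psi$ with $0\le t\le1$ stay in a compact subset of the positive cone. Put $\wt\psi=N^{-1}\sum_{j=1}^N\chi(z/r_j)\psi$, where the cut-offs are supported in this ball and each equals $1$ near the support of the next. At each point of the ball, $\Omega+\ddb\wt\psi$ is within $O(1/N)$ of that compact set. So $\omega_{\wt\psi}$ is the required metric for large $N$.
\end{proof}

\subsection{The general theorem}
Let $\cA$ be the free graded-commutative algebra over $\bC$ on the symbols $\ch_j(E)$ and $\alpha,\pa\alpha,\pb\alpha,\pa\pb\alpha$, where $\alpha$ is $\Omega$ or one of the $\nu_j$. It is bigraded, it carries differentials $\pa$ and $\pb$ that kill $\ch_j(E)$, and its elements define natural forms. Let $\alpha\mapsto\alpha'$ be the partial derivative with respect to the generator $\Omega$. It commutes with $\pa$ and $\pb$, and the derivative of $\alpha$ along $\omega_{t\psi}$ is $\ddb\psi\wedge\alpha'$.

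From now on $\cC$ may be any family of classes on compact manifolds of dimension $n$, each with its background. The symbol $\alpha_I$ always denotes an element of bidegree $(n-|I|,n-|I|)$.

\begin{theorem}\label{general}
Let $\lambda$ be a natural $2n$-form of polynomial or smooth type. Its integral is constant on each class in $\cC$ if and only if there are $\alpha_I\in\cA$ and a natural form $T$ of the same type such that, on $\cC$,
\begin{equation}\label{generaleq}
\lambda=\sum_I\ch_I\wedge\alpha_I+dT,\qquad \pa\pb\alpha_I=0,\qquad \pa\pb\alpha'_\emptyset=0.
\end{equation}
Such a $\lambda$ agrees on $\cC$ with the differential of a natural form if and only if each $\alpha_I$ agrees on $\cC$ with an element of $\pa\cA+\pb\cA$.
\end{theorem}

\subsection{Tests and the main proposition}
Define $\cE(\lambda)$, of bidegree $(n-p+1,n-p+1)$, by requiring
\[
\int\frac{d}{dt}\Big|_{t=0}\lambda(\omega_{t\psi})=\int\psi\wedge\cE(\lambda)
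\]
for all compactly supported potentials. Integration by parts in a chart shows that it is a natural form of the same type as $\lambda$. For bounded integrals it will vanish only approximately, in the following sense.

\begin{definition}
A \emph{test} is a complex $n$-manifold $Y$ with a background and a metric $\omega^\epsilon$ that depends smoothly on a real parameter $\epsilon$, defined near $Y\times\{0\}$. A \emph{system of tests} consists of an integer $m\ge1$ and a collection of tests. The collection must be closed under restriction to open sets, and under $\omega^\epsilon\mapsto(\omega^\epsilon)_\psi$ for potentials $\psi$ independent of $\epsilon$, wherever this is defined. We write $\beta\approx0$ if the expression $\beta$ is $O(\epsilon^m)$ on every test. All expressions are allowed to depend polynomially on $\epsilon$.
\end{definition}

The \emph{constant tests} of $\cC$ are the locally defined metrics $\omega_\psi$ with $\omega\in\cC$, independent of $\epsilon$, together with $m=1$. For these we may set $\epsilon=0$ everywhere. By Lemma \ref{realize}, $\approx$ then means equality on $\cC$. This is the only case needed before \S\ref{bounded}.

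\begin{proposition}\label{mainprop}
{\rm(a)} Fix a system of tests, and let $\lambda$ be a natural $2n$-form with $\cE(\lambda)\approx0$. Then there are $\alpha_I\in\cA[\epsilon]$ and a natural form $T$ of the same type as $\lambda$ such that
\[
\lambda\approx\sum_I\ch_I\wedge\alpha_I+dT,\qquad\pa\pb\alpha_I\approx0.
\]

\noindent
{\rm(b)} Suppose that $\pa\pb\alpha_I=0$ for all $I$ and $\sum\ch_I\wedge\alpha_I=dT$ on $\cC$, where $T$ is natural of either type. Then each $\alpha_I$ agrees on $\cC$ with an element of $\pa\cA+\pb\cA$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{general} from Proposition \ref{mainprop}]
Suppose that $\pa\pb\alpha_I=0$ on $\cC$ for all $I$. Differentiating along $\omega_{t\psi}$ gives $\ddb\psi\wedge\pa\pb\alpha_I'=0$. The first factor is an arbitrary real $(p,p)$-form at a given point, and for $I\ne\emptyset$ the product has bidegree at most $(n,n)$. Hence
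\begin{equation}\label{primed}
\pa\pb\alpha_I'=0\quad\text{on }\cC\qquad(I\neq\emptyset).
\end{equation}
The derivative of $\ch_I$ along a path of metrics is $\pa\pb$-exact \cite{BC}. So Stokes' theorem gives
\begin{equation}\label{variation}
\frac d{dt}\Big|_{t=0}\int_X\Big(\sum_I\ch_I\wedge\alpha_I\Big)(\omega_{t\psi})=\int_X\psi\wedge\ddb\alpha'_\emptyset .
\end{equation}
Thus \eqref{generaleq} implies that the integral is constant on each class.

Conversely, constancy gives $\cE(\lambda)=0$ on $\cC$. Part (a), for the constant tests, yields the first two equations of \eqref{generaleq}, and \eqref{variation} yields the third. In the last assertion, one direction is part (b). The other holds because $\ch_I\wedge(\pa\beta_1+\pb\beta_2)=d(\ch_I\wedge(\beta_1+\beta_2))$ in bidegree $(n,n)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem {\rm(a)}]
Take $p=1$ and no background, and let $q\le n$. The part of $\cA$ of bidegree $(q,q)$ is spanned by the monomials
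\[
\omega^{q-2k}\tau^k,\qquad\omega^{q-2k-3}\eta\,\tau^k,
\]
which contain distinct powers of $\omega$. By Lemma \ref{realize}, the value of $\omega$ at a point ranges over all positive forms while $\tau$ and $\eta$ stay fixed. Moreover, the $a$-th powers of positive forms span all $(a,a)$-forms. Hence a monomial vanishes on $\cC$ exactly when its factor $\tau^k$ or $\eta\,\tau^k$ does, and those that do not vanish are linearly independent on $\cC$.

The part of $\pa\cA+\pb\cA$ of this bidegree is spanned by
\begin{equation}\label{relations}
\ii\,\pa(\omega^a\,\pb\omega\,\tau^{k-1})=-\ii\,\pb(\omega^a\,\pa\omega\,\tau^{k-1})=\omega^a\tau^k+a\,\omega^{a-1}\eta\,\tau^{k-1},
\end{equation}
where $k\ge1$ and $a=q-2k$. So each $\alpha_I$ in \eqref{generaleq} may be taken to be a combination of the $\omega^a\tau^k$ with $a\ge1$ or $k=0$. We have $(\omega^a\tau^k)'=a\,\omega^{a-1}\tau^k$ and
\[
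\ddb(\omega^b\tau^k)=b\,\omega^{b-1}\tau^{k+1}+b(b-1)\,\omega^{b-2}\eta\,\tau^k.
\]
By the independence just noted, the last two equations of \eqref{generaleq} say that each monomial that occurs satisfies \eqref{characteristic}. This proves the criterion \eqref{mainA}.

Finally, the relations \eqref{relations} for different $k$ involve disjoint pairs of monomials, and none involves $\omega^q$. For $a,k\ge1$, the monomial $\omega^a\tau^k$ survives modulo them exactly when both members of its pair are nonzero on $\cC$. The last assertion of Theorem \ref{general} now gives the basis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{balanced}]
Take $p=n-1\ge2$ and no background. The only monomials in $\cA$ of bidegree $(q,q)$ with $q\le n$ are $1$, $\Omega$ and the exact form $\pa\pb\Omega$. Apply Theorem \ref{general}.
\end{proof}

\begin{remark}\label{recover}
Let $P$ be polynomial of geometric weight $w$, with constant integral on a class. Apply the theorem to all positive multiples of that class and take homogeneous parts. This gives \eqref{mainA} with $T$ homogeneous and $k+|I|=w$ in each monomial. For a K\"ahler class it is the decomposition of \cite{AH} in dimension $n$. If $n\ge w-1$, their identity in all dimensions follows. Indeed, the difference of the two sides is a formal expression that vanishes in dimension $n$. The second main theorem of invariant theory \cite[\S2.4]{AH} reduces it to one without covariant derivatives, and this is a Chern polynomial by \cite[\S4]{AH}.
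\end{remark}

\section{Proof of Proposition \ref{mainprop} (a): existence of the decomposition}\label{existence}

\subsection{A closed form on the jets of potentials}
For a Hermitian manifold $Y$ with background, let $\cJ\to Y$ be the bundle of infinite jets of potentials $\psi$ such that $\Omega+\ddb\psi$ is positive at the base point. Forms on spaces of infinite jets are always pulled back from a finite order.

Forms on $\cJ$ split into types $(r,s)$, and $d=d_h+\delta$, where $d_h$ raises $r$ and $\delta$ raises $s$; see \cite{An2}. A form of type $(r,s)$ is an alternating $s$-linear differential operator from variations of $\psi$ to $r$-forms on $Y$, with coefficients depending on the jet of $\psi$. Up to sign, $d_h$ is the exterior derivative of the value of this operator. Forms with $s>0$ pull back to zero along the jet of an actual potential.

We call a rule that assigns a form on $\cJ$ \emph{admissible} if its coefficients in every chart are fixed functions of the jet variables and the jet of $\psi$, of the following kind. In the polynomial case, they are polynomials in these variables, the matrix of $\omega_\psi$ and the inverse of its determinant. In the smooth case, they are smooth wherever $\Omega+\ddb\psi$ is positive. \emph{In neither case may they require $\Omega$ itself to be positive.} The form $\rho_0=\lambda(\omega_\psi)$ is admissible, and $d_h$ and $\delta$ preserve admissibility.

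\begin{lemma}\label{rows}
Let $\beta$ be admissible of type $(r,s)$ with $s\ge1$.
\begin{itemize}
\item[(i)] If $r<2n$ and $d_h\beta\approx0$, then $\beta\approx d_h\zeta$ with $\zeta$ admissible. For $r=0$ this means $\beta\approx0$.
\item[(ii)] If $(r,s)=(2n,1)$, then $\beta-d_h\zeta$ is an operator of order zero for some admissible $\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta$ have total order at most $N$ in its $s$ arguments. Its symbol $q(\xi_1,\dots,\xi_s)$ of order $N$ is a tensor with admissible components, homogeneous of degree $N$ in the covectors $\xi_j$. Conversely, such a tensor is the symbol of an admissible operator $\Op(q)$, obtained by using the Chern connection of $\omega_\psi$. If $q\approx0$, then $\Op(q)\approx0$.

On symbols, $d_h$ acts as the wedge product with $\xi=\xi_1+\dots+\xi_s$, up to a sign that we suppress. This is the Koszul complex of $2n$ independent linear forms. It is exact for $r<2n$, and also for $r=2n$ when $s=1$ and $N>0$. Its terms are completely reducible representations of the product of $GL(n,\bC)$ with the group permuting the arguments. So there is an equivariant linear map $H$ such that, in these degrees,
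\[
q=\xi\wedge Hq+H(\xi\wedge q).
\]
Hence $\beta-d_h\Op(Hq)-\Op(H(\xi\wedge q))$ has order less than $N$. The last term is $\approx0$ in case (i), because $\xi\wedge q$ is the symbol of $d_h\beta$. It is zero in case (ii). Induction on $N$ finishes the proof.
\end{proof}

Apply (ii) to $\delta\rho_0$. Integration against compactly supported variations identifies the operator of order zero with $\cE(\lambda)(\omega_\psi)$. This is $\approx0$, since the tests are closed under adding potentials. So $\delta\rho_0+d_h\rho_1\approx0$ for an admissible $\rho_1$ of type $(2n-1,1)$.

Whenever $\delta\rho_{s-1}+d_h\rho_s\approx0$, we have $d_h\delta\rho_s\approx0$. Part (i) then gives $\rho_{s+1}$ with $\delta\rho_s+d_h\rho_{s+1}\approx0$, and the process ends with $\delta\rho_{2n}\approx0$. We obtain an admissible form
\begin{equation}\label{rho}
\rho=\rho_0+\dots+\rho_{2n},\qquad d\rho\approx0,
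\end{equation}
whose pullback along the zero potential is $\lambda(\omega)$.

\subsection{Passing to the bundle of charts}\label{charts}
Let $\cF\to Y$ be the bundle of infinite jets at $0$ of local biholomorphisms $\varphi$ from $\bC^n$ to $Y$. We regard $\varphi$ as a chart centered at $\varphi(0)$. The jet variables at the center are functions on $\cF$. The groups $L=GL(n,\bC)$ and $K=U(n)$ act by composition on the right.

A tangent vector $\dot\varphi$ defines a formal holomorphic vector field $(D\varphi)^{-1}\dot\varphi$, with components $\theta^a(z)$. Their derivatives at $z=0$ are one-forms $\theta^a,\theta^a_b,\theta^a_{bc},\dots$ on $\cF$, symmetric in the lower indices. Together with their conjugates they form a coframe. The definition gives $d\theta^a(z)=-\pa_b\theta^a(z)\wedge\theta^b(z)$. In particular, the matrix $\theta=(\theta^a_b)$ has curvature
\begin{equation}\label{curvature}
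\Theta=d\theta+\theta\wedge\theta,\qquad\Theta^a_c=\theta^b\wedge\theta^a_{bc}.
\end{equation}

We call a form on $\cF$ \emph{universal} if its coefficients in this coframe are fixed polynomials in the jet variables. In the smooth case we allow fixed smooth functions, defined for all values of the jet variables. At the point defined by an actual chart, the coframe consists of the differentials of the coordinates that this chart induces on $\cF$. Every point agrees with such a point to any given order, so universality can be checked there. In particular, $d$ preserves universal forms.

Let $\omega_{\rm euc}$ be the Euclidean metric on $\bC^n$. The operator $\ddb$ maps potentials with homogeneous quadratic coefficients onto the constant real $(p,p)$-forms. Choose a $K$-equivariant linear right inverse $Q$. Define $f\colon\cF\to\cJ$ by letting $f(\varphi)$ be the jet of the potential $\psi$ with
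\begin{equation}\label{deff}
\varphi^*\psi=Q\big(\omega_{\rm euc}^p-(\varphi^*\Omega)(0)\big).
\end{equation}
For $p=1$ this is $(\delta_{a\cb}-g_{a\cb}(0))z^a\bar z^b$. The map $f$ is $K$-invariant, and $\varphi^*\omega_\psi$ is Euclidean at the origin \emph{whatever the value of $\Omega$}. At the point defined by a chart, the components of $f$ and of its differential are affine in the jet variables. Therefore $f^*$ takes admissible forms to universal ones. By \eqref{rho},
\[
\gamma=f^*\rho
\]
is universal, satisfies $d\gamma\approx0$, and is \emph{$K$-basic}, that is, pulled back from $\cF/K$.

To return to $Y$, let $h$ be any Hermitian metric. Call a chart \emph{normal} if $h_{a\cb}(z,0)z^a=z^b$, where $h_{a\cb}(z,0)$ is the holomorphic part of the Taylor series. In degree one this says that the chart is orthonormal. Composing an orthonormal chart with $z+v(z)$, where $v$ is homogeneous of degree $k\ge2$, changes the left-hand side by $kv^b$ plus terms of higher degree. So each unitary frame extends to a unique normal chart. Its Taylor coefficients are polynomials in the derivatives of $h$, computed in any chart inducing that frame.

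The normal charts define a section $\sigma_h$ of $\cF/K\to Y$. By Remark \ref{weyl}, $\sigma_\omega^*$ takes $K$-basic universal forms to natural forms of the same type. Since $f\circ\sigma_\omega$ is the jet of the zero potential, we have
\begin{equation}\label{key}
\lambda=\sigma_\omega^*\gamma .
\end{equation}

\subsection{Reduction to polynomial coefficients}\label{smooth}
Let $\Delta_t$ be the action of the scalar $t>0$ on $\cF$, and let $V$ be its generator. It multiplies a jet variable of rank $k\ge1$ by $t^k$, and $\theta^a_{b_1\dots b_k}$ and its conjugate by $t^{k-1}$. For a $K$-basic universal form $\beta$ of smooth type, Taylor's formula therefore gives
\[
\Delta_t^*\beta=\sum_{j=-2n}^0t^j\beta_j+t\,\beta(t).
\]
Here the $\beta_j$ are universal with polynomial coefficients, and $\beta(t)$ is universal with coefficients that are also smooth in $t\in[0,1]$. Put $\beta^{\rm pol}=\sum\beta_j$. By uniqueness of the expansion, all these forms are $K$-basic, and their formation commutes with $d$ and respects $\approx$.

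Suppose that $d\beta\approx0$. Comparing expansions in $t\pa_t\Delta_t^*\beta=(d\iota_V+\iota_Vd)\Delta_t^*\beta$ gives $\pa_t(t\beta(t))\approx d\iota_V\beta(t)$. Hence
\[
\beta\approx\beta^{\rm pol}+d\int_0^1\iota_V\beta(t)\,dt.
\]
So replacing $\gamma$ by $\gamma^{\rm pol}$ changes \eqref{key}, up to $\approx$, by the differential of a natural form. In the rest of this section all universal forms are polynomial.

\subsection{The cohomology of universal forms}
Let $G$ be the differential algebra of universal forms modulo $\approx$, and let $G_K$ be its $K$-basic part. By averaging, elements of $G_K$ have $K$-basic representatives. Let $A$ be $\cA[\epsilon]$ modulo $\approx$, so that $A^{r,s}=0$ if $r>n$ or $s>n$. Set
\[
\widehat M=A\otimes\bC[\sx_1,\dots,\sx_n,\sy_1,\dots,\sy_n]\otimes\Lambda(\su_1,\dots,\su_n),\qquad d\su_k=\sx_k-\sy_k,
\]
where $\sx_k$ and $\sy_k$ are closed of degree $2k$. Let $N_1$ be the ideal generated by the $A^{r,s}\sx_I$ with $r+|I|>n$, and $N_2$ the ideal generated by the $A^{r,s}\sy_J$ with $s+|J|>n$. Both are preserved by $d$. Put $M=\widehat M/(N_1+N_2)$.

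The matrices $\theta$ and $-\theta^*$, where $*$ is the conjugate transpose, are connection forms for the action of $K$. Their curvatures are $\Theta$ and $-\Theta^*$, and their difference is $\kappa=\theta+\theta^*$. The Chern--Simons forms
\begin{equation}\label{cs}
\cs_k=\frac{(\ii/2\pi)^k}{(k-1)!}\int_0^1\tr\Big(\kappa\wedge\big(t\Theta-(1-t)\Theta^*-t(1-t)\kappa\wedge\kappa\big)^{k-1}\Big)dt
\end{equation}
are $K$-basic and satisfy $d\,\cs_k=\ch_k(\Theta)-\ch_k(-\Theta^*)$. Define $\jmath\colon M\to G_K$ by pulling back the forms in $A$ and by
\[
\sx_k\mapsto\ch_k(\Theta),\qquad\sy_k\mapsto\ch_k(-\Theta^*),\qquad\su_k\mapsto\cs_k .
\]
This is well defined by \eqref{curvature}, since a product of more than $n$ of the forms $\theta^a$ vanishes.

\begin{lemma}\label{model}
The map $\jmath$ induces an isomorphism in cohomology.
\end{lemma}

\begin{proof}
Let $B\subset G$ be generated by the coefficients and by all members of the coframe except $\theta^a_b$ and their conjugates. Let $M_0\subset M$ be the subalgebra without the $\su_k$.

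\emph{Step 1: $\jmath$ maps $M_0$ onto $B^L$.}
The algebra $B$ is a quotient of a sum of tensor representations of $L$, and these are completely reducible. By Weyl's theorem, $B^L$ is spanned over $\bC[\epsilon]$ by complete contractions of upper with lower indices. Barred and unbarred indices are contracted separately.

Take a nonzero contraction with $l$ factors $\theta^a_{b_1\dots b_k}$, $k\ge2$. The $\theta^b$ anticommute, so at most one lower index of each such factor is contracted with a $\theta^b$. This leaves at least $l$ lower indices on these factors. The only upper indices available for them are the $l$ upper indices of the same factors. Thus $k=2$ in each factor, the factors combine into traces of powers of $\Theta$, and every unbarred index of a jet variable is contracted with some $\theta^b$. The same holds for barred indices.

A jet variable with all its indices contracted in this way is obtained either by applying $\pa$ and $\pb$ to $\Omega$ or $\nu_j$, or by tracing a product of exterior covariant derivatives of $R^E$. In the second case the Bianchi identity leaves only multiples of $\ch_j(E)$. So the contraction lies in $\jmath(M_0)$.

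\emph{Step 2: $\jmath$ is injective on $M_0$.}
Suppose that $\sum\ch_I(\Theta)\,\ch_J(-\Theta^*)\,\alpha_{IJ}\approx0$. By counting the members of the coframe of each kind, we may assume that $|I|=i$, $|J|=j$ and $\alpha_{IJ}\in A^{r,s}$, with $i+r\le n$ and $j+s\le n$.

Choose a set $S\subset\{1,\dots,n\}$ with $i$ elements and a permutation $\pi$ of $S$. Set all $\theta^a_{bc}$ to zero except the $\theta^{\pi(c)}_{cc}$ with $c\in S$. The nonzero entries of $\Theta$ are then $\theta^c\wedge\theta^{\pi(c)}_{cc}$, without summation, and each has square zero. Hence $\ch_I(\Theta)$ becomes zero unless $I$ is the cycle type of $\pi$. In that case it is a nonzero multiple of the product of these entries.

Do the same for the conjugate forms, with a set $S'$ of $j$ elements. We find that $\bigwedge_{c\in S}\theta^c\wedge\bigwedge_{c\in S'}\overline{\theta^c}\wedge\alpha_{IJ}\approx0$ for all $I,J,S,S'$. The bounds on $r$ and $s$ now give $\alpha_{IJ}\approx0$.

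\emph{Step 3: comparison of spectral sequences.}
Filter $G_K$ by the degree in $B$, and $M$ by the degree in $M_0$. The filtrations are finite in each degree and $\jmath$ respects them. On the associated graded of $M$ the differential is zero. On that of $G_K$ it is the differential of the relative Lie algebra complex of $(\mathfrak l,\mathfrak k)$ with coefficients in $B$, where $\mathfrak l$ and $\mathfrak k$ are the real Lie algebras of $L$ and $K$.

We use two standard facts. First, the relative cohomology with coefficients in a nontrivial irreducible finite-dimensional module vanishes, by Wigner's lemma \cite[Ch.~I, \S4]{BW}. Second, $H^*(\mathfrak l,\mathfrak k;\bC)$ is the algebra of invariant alternating forms in the matrix $\kappa$, which is the exterior algebra on $\tr\kappa,\tr\kappa^3,\dots,\tr\kappa^{2n-1}$; see \cite[Ch.~II]{BW} and \cite[\S2.1]{Fu}. So the first page for $G_K$ is $B^L$ tensored with this exterior algebra.

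By \eqref{cs}, the leading term of $\cs_k$ is a nonzero multiple of $\tr\kappa^{2k-1}$. Together with Steps 1 and 2, this shows that $\jmath$ is an isomorphism on the first page.
\end{proof}

\subsection{Returning to the Chern connection}
Let $e\colon\widehat M\to A[\sx]$ be the chain map given by $\sy_k\mapsto\sx_k$ and $\su_k\mapsto0$. Give $\sx_k$ the bidegree $(k,k)$. Then $e(N_1)$ has holomorphic degree greater than $n$, and $e(N_2)$ has antiholomorphic degree greater than $n$. So each $\mu\in M$ of degree $2n$ has a well-defined component
\begin{equation}\label{component}
e(\mu)^{n,n}=\sum_I\sx_I\,\alpha_I .
\end{equation}

\begin{lemma}\label{chern}
Let $\mu$ be a cocycle of degree $2n$, and define $\alpha_I$ by \eqref{component}. Then $\pa\pb\alpha_I\approx0$. For every Hermitian metric $h$,
\[
\sigma_h^*\jmath(\mu)\approx\sum_I\ch_I(h)\wedge\alpha_I+dU,
\]
where the coefficients of $U$ are fixed polynomials in the jet variables, the jet of $h$ and $(\det h)^{-1}$.
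\end{lemma}

\begin{proof}
Lift $\mu$ to $\widehat M$, so that $d\mu=\mu_1+\mu_2$ with $\mu_i\in N_i$. A nonzero monomial in $N_1\cap N_2$ has $|I|,|J|\ge1$ and $r+s+|I|+|J|\ge2n+2$, so its degree is at least $2n+4$. Hence $d\mu_1=-d\mu_2$ vanishes. Now $e(\mu_1)$ is exactly the part of $d\,e(\mu)$ of holomorphic degree greater than $n$. It therefore differs from $\pa\,e(\mu)^{n,n}$ by an exact element. So $\pb\pa\,e(\mu)^{n,n}=d\,e(\mu_1)=0$, which is the first claim.

Restricted to the normal charts of $h$, the form $\theta$ defines a connection $\nabla^0$ on $T^{1,0}Y$. If $\varphi=\varphi_0+\varphi_1z+\frac12\varphi_{bc}z^bz^c+\cdots$ in a fixed chart, then
\[
\theta^a_b=(\varphi_1^{-1}d\varphi_1)^a_b-(\varphi_1^{-1}\varphi_{bc})^a\,\theta^c .
\]
Thus the matrix of $\nabla^0$ in the coordinate frame has type $(1,0)$. The same is true of the Chern connection $\nabla^1$ of $h$.

On $Y\times[0,1]$ consider $\nabla=(1-t)\nabla^0+t\nabla^1$ and its $h$-adjoint $\nabla^*$. The curvature of $\nabla$ lies in the ideal generated by the $dz^a$, and that of $\nabla^*$ lies in the ideal generated by the $d\bar z^a$. Send $\sx_k$, $\sy_k$ and $\su_k$ to $\ch_k(\nabla)$, $\ch_k(\nabla^*)$ and the Chern--Simons form of this pair. This kills $N_1$ and $N_2$, so it takes $\mu$ to a form $\wt\mu$ on $Y\times[0,1]$ with $d\wt\mu\approx0$.

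At $t=0$ the form $\wt\mu$ restricts to $\sigma_h^*\jmath(\mu)$. At $t=1$ the two connections coincide, and it restricts to $\sum\ch_I(h)\wedge\alpha_I$. Integration over $[0,1]$ gives $U$, which is polynomial by Remark \ref{weyl}.
\end{proof}

By Lemma \ref{model}, $\gamma\approx\jmath(\mu)+d\beta$ for a cocycle $\mu$ and a $K$-basic universal form $\beta$. Apply $\sigma_\omega^*$, and use \eqref{key} and Lemma \ref{chern} with $h=\omega$. This proves Proposition \ref{mainprop} (a).\qed

\section{Proof of Proposition \ref{mainprop} (b): uniqueness of the decomposition}\label{uniqueness}

We use the constant tests of $\cC$. Choose $\su_I$ in the ideal generated by the $\su_k$ with $d\su_I=\sx_I-\sy_I$, and put
\[
\mu=\sum_I(\sx_I\,\alpha_I-\su_I\,\pb\alpha_I).
\]
Then $d\mu=\sum(\sx_I\pa\alpha_I+\sy_I\pb\alpha_I)$ lies in $N_1+N_2$. So $\mu$ is a cocycle of $M$ satisfying \eqref{component}. If $\mu$ is exact, applying $e$ shows that $\alpha_I\in\pa A+\pb A$. By Lemma \ref{model}, it is therefore enough to prove that $\gamma=\jmath(\mu)$ is exact in $G_K$.

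Let $\Sigma\colon\cJ\to\cF/K$ send a jet of $\psi$ to the normal charts of $\omega_\psi$. The form $\Sigma^*\gamma$ is admissible and closed. By Lemma \ref{chern} with $h=\omega_\psi$, its component of type $(2n,0)$ is
\begin{equation}\label{mixed}
\sum_I\ch_I(\omega_\psi)\wedge\alpha_I(\omega)
\end{equation}
plus $d_h$ of an admissible form.

We have $\pa\pb\alpha_I'=0$ on $\cC$ for all $I$, by \eqref{primed} and \eqref{variation}. So $\beta_I=\ii\int_0^1\alpha_I'(\omega_{t\psi})\,dt$ satisfies $\pa\pb\beta_I=0$, and
\[
\alpha_I(\omega_\psi)-\alpha_I(\omega)=\pa\pb\psi\wedge\beta_I=\pa(\pb\psi\wedge\beta_I)+\pb(\psi\wedge\pa\beta_I).
\]
Here $\beta_I$ is polynomial in the jet variables and the jet of $\psi$. By hypothesis, $\sum\ch_I(\omega_\psi)\wedge\alpha_I(\omega_\psi)=dT(\omega_\psi)$. It follows that \eqref{mixed} is $d_h$ of an admissible form as well.

Thus $\Sigma^*\gamma-d\zeta_0$ has no component of type $(2n,0)$, for some admissible $\zeta_0$. Its first nonzero component, of type $(2n-s,s)$, is $d_h$-closed. By Lemma \ref{rows} (i) we can remove it by subtracting another differential. Repeating this, we get $\Sigma^*\gamma\approx d\zeta$ with $\zeta$ admissible. Hence
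\[
(\Sigma\circ f)^*\gamma\approx d(f^*\zeta).
\]

The metric $\varphi^*\omega_{f(\varphi)}$ is Euclidean at the origin. So $\Sigma\circ f$ is induced by a $K$-equivariant map $\varphi\mapsto\varphi\circ v$, where $v(z)=z+O(|z|^2)$ has Taylor coefficients polynomial in the jet variables at $\varphi$. Put $v_t=(1-t)\,\mathrm{id}+tv$. The maps $\varphi\mapsto\varphi\circ v_t$ form an equivariant homotopy to the identity. Under it, $\theta(z)$ pulls back to $(Dv_t)^{-1}(\theta\circ v_t+dv_t)$, whose Taylor coefficients are polynomial because $Dv_t(0)$ is the identity.

The homotopy formula now gives $\gamma\approx d\beta$ for a $K$-basic universal form $\beta$. If $\beta$ is of smooth type, we use \S\ref{smooth}. The form $\gamma$ is invariant under $\Delta_t$, so $\gamma=\gamma^{\rm pol}\approx d\beta^{\rm pol}$. In either case $\gamma$ is exact in $G_K$.\qed

\section{Proof of the Main Theorem (b): the case of bounded integrals}\label{bounded}

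Here $p=1$, there is no background, and $\cC$ is the class of $\omega_0$. The converse assertion follows from
\[
\Big|\int_X\omega^{n-2k}\wedge\tau^k\Big|\le C\int_X\omega^{n-2k}\wedge\omega_0^{2k}\le C\int_X(\omega+\omega_0)^n,
\]
since $(\omega+\omega_0)/2\in\cC$. Now let $\lambda=P\,dV$ be of polynomial type, with bounded integral on $\cC$.

\subsection{The order of a natural form on a class}
By a \emph{Hessian jet} we mean a sequence $w=(w_0,w_1,\dots)$, where $w_l$ consists of the $l$-th derivatives of $\psi_{a\cb}$ at a point, for some real function $\psi$. If $w$ is a Hessian jet, so is $(t^lw_l)$. Let $Z$ be a natural form of polynomial type. Given $\omega\in\cC$, a chart, a point $x$ and a Hessian jet with $g(x)+w_0>0$, expand the coefficients of $Z$ as
\[
Z\big(g(x)+w_0,\ \pa g(x)+tw_1,\ \pa^2g(x)+t^2w_2,\dots\big)=\sum_{j\ge0}t^jZ_j(x;w).
\]
In this section $\pa^lg$ stands for all partial derivatives of order $l$. We say that $Z$ has \emph{order at most $j$} if $Z_i=0$ for all $i>j$ and all these choices. If $Z$ has order at most zero, its value at $x$ on a metric in $\cC$ depends only on $x$ and on the value of the metric there.

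\begin{lemma}\label{ordertwo}
The form $\cE=\cE(\lambda)$ has order at most two.
\end{lemma}

\begin{proof}
Suppose that it has order at most $j$, where $j\ge3$. We show that $\cE_j=0$. Fix $\omega\in\cC$ and a chart $U$. Let $\Psi(x,y)$ and $\Xi(x,y)$ be smooth real functions on $U\times\bC^n/\bZ^{2n}$ with compact support, with $\Psi$ small in $C^2$. For small $s$ and $\epsilon>0$, the potential
\[
\epsilon^2(\Psi+s\Xi)(x,x/\epsilon)
\]
gives a metric in $\cC$. Let $J_\epsilon(s)$ be the integral of $\lambda$ for this metric.

Let $w(x,y,s)$ be the Hessian jet of $\Psi+s\Xi$ in the variable $y$. The Hessian jet of the potential at $x$ has components $\epsilon^{-l}(w_l(x,x/\epsilon,s)+O(\epsilon))$. Averaging over the fast variable, we get
\[
\lim_{\epsilon\to0}\epsilon^{j-2}\,\frac{dJ_\epsilon}{ds}=\int_U\int_{\bC^n/\bZ^{2n}}\Xi(x,y)\,\cE_j(x;w(x,y,s))\,dy
\]
uniformly in $s$. Since $J_\epsilon$ is uniformly bounded and $j>2$, the right-hand side has integral zero over every small interval in $s$. So it vanishes. Taking $s=0$ and varying $\Xi$ and $\Psi$, we find that $\cE_j(x;w)=0$ for all small $w$. As $\cE_j$ is a rational function of finitely many $w_l$, it vanishes identically.
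\end{proof}

\subsection{Decomposition up to order zero}

\begin{lemma}\label{uptozero}
There are $\alpha_I\in\cA$ and natural forms $T$ and $Z$ of polynomial type such that
\[
\lambda=\sum_I\ch_I\wedge\alpha_I+dT+Z,
\]
where $Z$ has order at most zero and $\pa\pb\alpha_I=0$ on $\cC$ for $|I|\ge2$.
\end{lemma}

\begin{proof}
Grade natural forms by the total number of derivatives of $g$ in each monomial. The homogeneous parts are natural, as one sees by scaling the metric and the chart. Write $\lambda=\sum_{k\le N}\lambda^{(k)}$ with $N\ge1$, and put $\wt\lambda=\sum\epsilon^{N-k}\lambda^{(k)}$.

Take $m=N$, and take as tests all the metrics
\[
g^\epsilon_{a\cb}(y)=g_{a\cb}(x+\epsilon y)+\psi_{a\cb}(y)
\]
on open subsets of $\bC^n$. Here $g$ is a metric of $\cC$ written in a chart, $x$ is a point of that chart, and $\psi$ is any real function for which $g^0$ is positive. This is a system of tests. If $Z$ is homogeneous with $k$ derivatives and $w(y)$ is the Hessian jet of $\psi$, then
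\begin{equation}\label{rescale}
Z(g^\epsilon)(y)=\sum_j\epsilon^{k-j}Z_j(x+\epsilon y;w(y)).
\end{equation}
The form $\cE(\lambda^{(k)})$ has $k+2$ derivatives. So on each test $\cE(\wt\lambda)=\sum_j\epsilon^{N+2-j}\cE_j$, which is $O(\epsilon^N)$ by Lemma \ref{ordertwo}. Proposition \ref{mainprop} (a) gives
\begin{equation}\label{approx}
\wt\lambda-\sum_I\ch_I\wedge\wt\alpha_I-d\wt T\approx0,\qquad\pa\pb\wt\alpha_I\approx0.
\end{equation}

Define the \emph{level} of a term as its power of $\epsilon$ plus its number of derivatives. Suppose that $\wt Z\approx0$, and let $Z^l$ be its part of level $l$, evaluated at $\epsilon=1$. By \eqref{rescale} at $y=0$,
\[
\sum_{l,j}\epsilon^{l-j}Z^l_j(x;w)=O(\epsilon^N).
\]
Rescaling $w$ separates the terms with different $j$, so $Z^l_j=0$ whenever $l-j<N$. Thus $Z^N$ has order at most zero, and $Z^l$ vanishes on $\cC$ for $l<N$.

Let $\alpha_I$ and $T$ be the parts of $\wt\alpha_I$ and $\wt T$ of levels $N-2|I|$ and $N-1$, evaluated at $\epsilon=1$. Apply the preceding paragraph to \eqref{approx}. Level $N$ of the first equation gives the decomposition. Level $N-2|I|+2$ of the second gives $\pa\pb\alpha_I=0$ for $|I|\ge2$.
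\end{proof}

\subsection{Excluding poles and logarithms}
Write $\alpha_1$ for $\alpha_I$ with $|I|=1$. By \eqref{variation}, the terms with $|I|\ge2$ in Lemma \ref{uptozero} have constant integral. Also $\ch_1(\omega)=\ch_1(\omega_0)-\frac1{2\pi}\ddb\log(\omega^n/\omega_0^n)$. Hence the integral of
\[
F=Z+\alpha_\emptyset+\ch_1(\omega_0)\wedge\alpha_1-\frac1{2\pi}\log\frac{\omega^n}{\omega_0^n}\;\ddb\alpha_1
\]
is bounded on $\cC$. The value of $F$ at $x$ depends only on $x$ and $g(x)$. In a chart it has the form
\[
F(x,g)=\frac{F_1(x,g)}{(\det g)^l}+F_2(x,g)\log\det g,
\]
where $F_1$ and $F_2$ are polynomials in $g$ with coefficients smooth in $x$. Here $F_2$ represents $-\frac1{2\pi}\ddb\alpha_1$, so its degree in $g$ is less than $n$. Choose $l\ge0$ minimal.

\begin{lemma}\label{nopoles}
We have $l=0$ and $F_2=0$.
\end{lemma}

\begin{proof}
Suppose not. Put $W=F_1$ if $l>0$, and $W=-F_2$ if $l=0$. Then $W(x_0,\cdot)$ is not divisible by the determinant for some $x_0$. The determinant is irreducible, and the semipositive Hermitian matrices of rank $n-1$ are Zariski dense in its zero set. So $W_0=W(x_0,g_*)\ne0$ for one such matrix $g_*$.

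Choose a linear function $\xi(z)=\xi_az^a$ such that $g_*+\xi\otimes\bar\xi$ is positive. By Lemma \ref{realize}, there is a metric $g$ in $\cC$ with this value at $x_0$. Since $g_*$ is singular, $|\xi|_{g(x_0)}=1$. Let $\chi$ be a cut-off function with $0\le\chi\le1$, equal to $1$ near $x_0$. Let $\beta$ be a smooth real function of period $1$ whose second derivative satisfies $\ddot\beta\ge-1$, with equality on an interval. For $0\le t<1$ put
\[
g_t(x,s)=g(x)+t\,\chi(x)\,\ddot\beta(s)\,\frac{\xi\otimes\bar\xi}{|\xi|^2_{g(x)}}.
\]
This is positive, and $\det g_t=(1+t\chi\ddot\beta)\det g$.

The potential $t\epsilon^2\chi|\xi|_g^{-2}\beta\big((\xi+\bar\xi)/\epsilon\big)$ changes $g$ into $g_t\big(x,(\xi+\bar\xi)/\epsilon\big)+O(\epsilon)$. Letting $\epsilon\to0$ with $t$ fixed, we see that
\begin{equation}\label{laminate}
\int_{\operatorname{supp}\chi}\int_0^1F(x,g_t(x,s))\,ds\,dx
\end{equation}
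is bounded uniformly in $t$.

Take $c>0$ and the support of $\chi$ small. Where $1+t\chi\ddot\beta<c$, the pair $(x,g_t)$ is close to $(x_0,g_*)$, and so $\operatorname{Re}(W/W_0)>1/2$. On this set $\operatorname{Re}(F/W_0)$ is bounded below, and it tends to $+\infty$ as $\det g_t\to0$. Elsewhere $g_t$ stays in a compact set of positive matrices and $F$ is bounded. Finally, $\det g_t\to0$ as $t\to1$ on the set of positive measure where $\chi\ddot\beta=-1$. So \eqref{laminate} is unbounded, a contradiction.
\end{proof}

Thus $\pa\pb\alpha_1=0$ on $\cC$, and $Z$ is a polynomial in the value of the metric at each point. It remains to show that $Z$ agrees on $\cC$ with an element of $\cA$.

Write the coefficient of $Z$ as $q(g,\pa g,\pa^2g,\dots)/(\det g)^k$, with $q$ a polynomial. By Lemma \ref{realize}, adding a quadratic potential changes $g(x)$ to any positive matrix and fixes all derivatives of $g$ at $x$. So whenever these derivatives come from a metric in $\cC$, the polynomial $q(\,\cdot\,,\pa g,\dots)$ is divisible by $\det^k$. Extend division by $\det^k$ to a linear map on all polynomials in $g$, and apply it to $q$. We obtain one polynomial in the jet variables that represents $Z$ on $\cC$ in every chart.

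For the constant tests of $\cC$, the pullback of $Z$ to $\cF$ is therefore an element of $B^L$. It contains no members of the coframe other than the $\theta^a$ and their conjugates. By Step 1 of Lemma \ref{model}, it lies in $A^{n,n}$.

We absorb $Z$ into $\alpha_\emptyset$. By \eqref{relations}, $\alpha_\emptyset$ is a combination of the $\omega^{n-2k}\wedge\tau^k$ with $2k<n$, up to the differential of a natural form. The sum of the terms with $I\ne\emptyset$ has constant integral by \eqref{variation}, so part (a) applies to it. This proves \eqref{mainB}.\qed

\section{Appendix: the Bergman kernel with coefficients in a vector bundle}

Let $\cL$ be a positive Hermitian line bundle on $X$ with first Chern form $\omega$, and let $E$ be a Hermitian holomorphic vector bundle of rank $r$. For an orthonormal basis $s_i$ of $H^0(X,\cL^m\otimes E)$ with respect to $\omega^n/n!$, there is an expansion
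\[
\sum_i|s_i|^2\sim\sum_{j\ge0}a_j\,m^{n-j}\qquad(m\to\infty).
\]
Each $a_j$ is the trace of a universal polynomial in the curvatures of $X$ and $E$ and their covariant derivatives \cite[Theorem 4.1.1]{MM}.

\begin{corollary}
For all $n$, $r$ and $j$ there is a natural form $T_j$ of polynomial type such that, for all such data,
\[
a_j\,\frac{\omega^n}{n!}=\big[\Td(X)\wedge\ch(E)\big]^{(j,j)}\wedge\frac{\omega^{n-j}}{(n-j)!}+dT_j .
\]
The first term on the right is omitted if $j>n$.
\end{corollary}

\begin{proof}
Let $\lambda$ be the left-hand side minus that term. Using Chern connections, we regard it as a natural form with background $E$. By the Hirzebruch--Riemann--Roch theorem, its integral vanishes for all such data. Theorem \ref{general} gives $\lambda=\Phi+dT_j$, where $\Phi$ is a polynomial in $\omega$, the Chern forms of $X$ and $c_1(E),\dots,c_r(E)$. The integral of $\Phi$ always vanishes.

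Take for $X$ a product of projective spaces, and for $E$ a sum of line bundles $E_1,\dots,E_r$. The integral is polynomial in the class of $\cL$, so it also vanishes when $\cL$ is not positive. The Chern numbers of such lists $(X,\cL,E_1,\dots,E_r)$ satisfy no linear relation \cite{LP}. Hence $\Phi=0$.
\end{proof}

\end{document}
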